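\documentclass[12pt,journal,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{corol}{Corollary}
\newtheorem{defin}{Definition}
\newtheorem{remk}{Remark}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\hv}{\vec{h}}
\newcommand{\Dv}{\vec{D}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{Beyond the Cut-Set Bound for the Bidirectional Buffer-Aided Relay Channel with Block Fading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the capacity region of the half-duplex block fading bidirectional relay channel with adaptive mode selection, under a joint long-term power constraint and under fixed transmit powers. Jamali, Zlatanov, Ikhlef, and Schober found the rates achievable when the relay decodes both messages. We enlarge their region by a lattice mode and prove two outer bounds that improve on the cut-set bound. The first shows that the four cut-set constraints cannot be met simultaneously, at any signal-to-noise ratio (SNR), if the users transmit together for a positive fraction of the time. The second matches the loss of the lattice mode at high SNR, including its constant. Both allow the users to exploit feedback. As a consequence, we determine the sum capacity of symmetric fading channels at SNR $P$ up to $o(1/P)$. For encoders without feedback and fading gains with finite inverse mean, we determine every weighted sum capacity to the same accuracy. For the classical full-duplex Gaussian two-way relay channel, the symmetric capacity is strictly below $\frac12\ln(1+P)$ for every $P>0$, and it equals $\frac12\ln(\frac12+P)+o(1/P)$ as $P\to\infty$.
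\end{abstract}

\begin{IEEEkeywords}
Bidirectional relaying, capacity region, cut-set bound, adaptive mode selection, compute-and-forward.
\end{IEEEkeywords}

\section{Introduction}

The bidirectional, or two-way, relay channel consists of two users who want each other's messages and can reach each other only through a relay. Jamali \emph{et al.} \cite{JZIS} studied the half-duplex block fading version in which the relay has buffers. They chose one of six transmission modes in each time slot from the channel state information (CSI), and they determined the resulting rate region for two types of power constraint. Their protocols are optimal among those built from these six modes, in which the relay decodes both messages. They do not give the capacity region.

The relay can do better by decoding only a sum of lattice codewords \cite{Wilson,NCL,NG}. On the real full-duplex channel with signal-to-noise ratio (SNR) $P$ on all links, this achieves $\frac12\ln(\frac12+P)$ per user, whereas the cut-set bound is $\frac12\ln(1+P)$. Nam, Chung, and Lee \cite{NCL} showed that lattice codes come within half a bit of the cut-set bound for all channel parameters. Zhu and Gastpar \cite{ZG} enlarged their region by scaling the lattices, see also \cite{GB}. Physical-layer network coding over fading links was studied in \cite{CLM}.

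Much less is known about converses. To our knowledge, no outer bound better than the cut-set bound was available for this channel, even without fading. Zhang and Liew \cite{ZL} conjectured that the cut-set bound may be achievable at all SNRs, and \cite{GB} lists attaining the full ``one plus'' term for both users as an open challenge. The cut-set bound is known to be loose for the one-way Gaussian relay channel \cite{WO,EGN}. Those results rely on the direct link, which is absent here.

In this paper, we show that the cut-set bound is not tight and that lattice relaying is optimal to second order at high SNR. We first add the lattice mode of \cite{ZG} to the protocol of \cite{JZIS} (Theorem~\ref{ThIn}). This step combines known ingredients. Our main results are two outer bounds. Theorem~\ref{ThAll} gives a strictly positive gap to the cut-set bound at every SNR. Theorem~\ref{ThHigh} identifies the gap at high SNR, including its division between the two users. Theorem~\ref{ThCap} and Corollaries~\ref{CorFad} and~\ref{CorFD} then give capacities up to $o(1/P)$. In the settings of the two corollaries, the previous inner and outer bounds were at least of order $1/P$ apart. We do not obtain the exact capacity region at finite SNR.

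Our proofs use several ideas from other problems. We measure the amount of noise that the relay forwards, as in \cite{WO}. We use the fact that a good codeword plus noise is nearly Gaussian, together with Talagrand's inequality \cite{Tal}, as Polyanskiy and Wu \cite{PW} did for the interference channel. We introduce auxiliary receivers in the spirit of \cite{GN}, and we handle feedback by causal conditioning \cite{Massey}. Lemma~\ref{LemShift} is a causal version of the shifted chain rule of Altschuler and Chewi \cite{AC}, and Lemma~\ref{LemTri} adapts Stam's projection of score functions \cite{Stam}.

Section~II introduces the model. The inner bound is given in Section~III and the outer bounds in Section~IV. Section~V compares them, and Section~VI concludes. All proofs are in the appendices.

\section{System Model and Problem Formulation}

In this section, we describe the channel, the transmission modes, and the cut-set bound. Rates are in nats per complex symbol, and $C(x)=\ln(1+x)$.

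\subsection{Channel Model}

Time is divided into slots with a fixed number of symbols. In slot $i$, the relay either listens ($q(i)=1$) or transmits ($q(i)=0$). The received symbols are
\begin{equation}
Y_r=h_1X_1+h_2X_2+Z_r \ \text{ if } q=1,\qquad Y_k=h_kX_r+Z_k,\ k=1,2,\ \text{ if } q=0,
\end{equation}
with independent complex Gaussian noises of unit variance. The coefficients $(h_1,h_2)$ are constant within a slot and form a stationary ergodic process across slots. We write $S_k=|h_k|^2$ and assume $S_k>0$ almost surely and $E\{S_k\}<\infty$. The buffers are unlimited.

All nodes know the CSI and share common randomness. As in \cite{JZIS}, the schedule $q(i)$ depends only on these, so it carries no information about the messages, in contrast to \cite{Kramer}. The inner bound uses causal CSI. The outer bounds hold even if all CSI is known in advance.

User $k$ has a uniformly distributed message $W_k$ of rate $R_k$ for the other user, and the two messages are independent. The relay may use any causal strategy. The symbols of user $k$ may depend on $W_k$ and on everything it has received. We call the encoders \emph{restricted} if, as in \cite{JZIS}, they ignore the received signals. The capacity region is the closure of the set of rate pairs achievable with vanishing error probability.

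Let $P_j(i)$, $j\in\{1,2,r\}$, be the mean power of node $j$ in slot $i$, given the CSI and the schedule. Under the \emph{joint constraint}, the expected time average of $q(i)(P_1(i)+P_2(i))+(1-q(i))P_r(i)$ is at most $P_t$. Under the \emph{fixed constraint}, $P_j(i)\le P_j$ for given constants $P_j$.

\subsection{Transmission Modes and Their Rates}

Let $p_k=P_kS_k$. The point-to-point modes of \cite{JZIS} are special cases of the first two modes below, whose names we keep.

$\M_3$ (multiple access): The relay decodes both users. The rates satisfy $r_k\le C(p_k)$ and $r_1+r_2\le C(p_1+p_2)$.

$\M_6$ (broadcast): The relay serves user 1 at rate $C(P_rS_1)$ and user 2 at rate $C(P_rS_2)$, see \cite{Oech}.

$\M_7$ (computation): The relay decodes only the sum of two lattice points. For $p_1,p_2>0$ and any $\theta_1,\theta_2\ge0$ with $\theta_1+\theta_2=1$, the rates are
\begin{equation}\label{M7}
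r_k=C(p_k)+2\ln\cos(\theta_k\Theta),\qquad \Theta=\arccos\sqrt{\frac{p_1p_2}{(1+p_1)(1+p_2)}}.
\end{equation}
If some $r_k$ is negative, the pair is dominated by one from $\M_3$, so we need not exclude this case. The power series of $-\ln\cos x$ is even and has non-negative coefficients. Hence $-\ln\cos(\theta_k\Theta)\le-\theta_k^2\ln\cos\Theta$, which gives
\begin{equation}\label{M7b}
r_k\ge C(p_k)-\theta_k^2\Big(\frac1{p_1}+\frac1{p_2}\Big).
\end{equation}

\subsection{Policies and the Cut-Set Bound}

\begin{defin}
A \emph{policy} is a joint distribution of $(S_1,S_2,q,P_1,P_2,P_r)$ with the given marginal of $(S_1,S_2)$. Under the joint constraint, we require $E\{q(P_1+P_2)+(1-q)P_r\}\le P_t$. Under the fixed constraint, the $P_j$ equal the given constants. Let
\[
\bar C_{kr}=E\{qC(p_k)\},\qquad \bar C_{rk}=E\{(1-q)C(P_rS_k)\}.
\]
The \emph{slacks} of a rate pair under the policy are
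\[
\Delta_1=\bar C_{1r}-R_1,\quad \Delta_2=\bar C_{2r}-R_2,\quad A_1=\bar C_{r2}-R_1,\quad A_2=\bar C_{r1}-R_2.
\]
\end{defin}

The cut-set bound states that all four slacks are non-negative for some policy. Our aim is to find how small they can be simultaneously. For $\eta\in(0,1)$, we put $\eta_1=\eta$ and $\eta_2=1-\eta$, and we call $\eta_1R_1+\eta_2R_2$ the weighted sum rate.

\section{Achievable Rate Region}

We use selection weights $\lambda_k\in[0,\eta_k]$ and $\mu_k=\eta_k-\lambda_k$, and a power weight $\gamma\ge0$. The selection metrics of a slot are
\begin{align}
\Lambda_\ell&=\sup\{\lambda_1r_1+\lambda_2r_2-\gamma(P_1+P_2)\},\quad \ell=3,7,\\
\Lambda_6&=\sup\{\mu_1C(P_rS_2)+\mu_2C(P_rS_1)-\gamma P_r\}.
\end{align}
The suprema are over the powers and over the rates allowed in the respective mode. Under the fixed constraint, the powers are given and all terms with $\gamma$ are omitted.

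\begin{theo}\label{ThIn}
Take any policy, and choose in each uplink slot a pair $(r_1,r_2)$ from $\M_3$ or $\M_7$. Then all rate pairs with
\begin{equation}\label{Inner}
R_1<\min\{E\{qr_1\},\bar C_{r2}\},\qquad R_2<\min\{E\{qr_2\},\bar C_{r1}\}
\end{equation}
are achievable with restricted encoders. The supremum of the weighted sum rate over these pairs is
\begin{equation}\label{Dual}
R_\eta=\min_{\lambda_1,\lambda_2,\gamma}\big[\gamma P_t+E\{\max\{\Lambda_3,\Lambda_6,\Lambda_7\}\}\big].
\end{equation}
\end{theo}
\begin{IEEEproof} See Appendix~\ref{AppIn}. \end{IEEEproof}

\begin{remk}\label{RemIn}
The regions of \cite{JZIS} are obtained without $\M_7$. If all powers are of order $P$, their sum rate is at most $\frac23\ln P+O(1)$, whereas $\M_7$ gives $\ln P+O(1)$ whenever $E\{|\ln S_k|\}<\infty$. Moreover, taking $\theta_k$ proportional to $\sqrt{\Delta_k}$ in (\ref{M7b}) shows that a rate pair with non-negative slacks is achievable if
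\begin{equation}\label{InSlack}
\sqrt{\Delta_1}+\sqrt{\Delta_2}\ \ge\ \sqrt{E\{q\,(1/p_1+1/p_2)\}}.
\end{equation}
\end{remk}

\section{Outer Bounds on the Capacity Region}

The two theorems of this section hold for both power constraints and for arbitrary encoders.

\subsection{Arbitrary SNR}

\begin{theo}\label{ThAll}
For every $M\ge1$ there is a constant $c(M)>0$, depending only on $M$, with the following property. For every rate pair in the interior of the capacity region, there is a policy with non-negative slacks such that
\begin{equation}\label{OutAll}
\Delta_1+\Delta_2+A_1+A_2\ \ge\ c(M)\Pr\{q=1,\ 1/M\le p_1,p_2\le M\}.
\end{equation}
\end{theo}
\begin{IEEEproof} See Appendices~\ref{AppRed}--\ref{AppAll}. \end{IEEEproof}

\begin{remk}
The idea is as follows. If all slacks vanished, the broadcast would carry no noise, and together with either message it would reveal the other. Given the broadcast, the relay's signal would then be as informative about each message as about the pair. Attenuating user 2 slightly increases the information about $W_1$ to first order, because the interference looks Gaussian. Attenuating user 1 does the same for $W_2$. But these two perturbations add up to an attenuation of both users, which cannot increase information.
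\end{remk}

\subsection{High SNR}

\begin{theo}\label{ThHigh}
For every $\epsilon\in(0,1)$ there is a constant $p_0$, depending only on $\epsilon$, with the following property. For every rate pair in the interior of the capacity region, there is a policy with non-negative slacks such that
\begin{equation}\label{OutHigh}
\sqrt{\Delta_1}+\sqrt{\Delta_2}+\sqrt{\epsilon A}\ \ge\ (1-\epsilon)\sqrt{\G},\qquad
\G=E\Big\{q\Big(\frac1{p_1}+\frac1{p_2}\Big)\mathbf 1\{p_1,p_2\ge p_0\}\Big\},
\end{equation}
where $A=A_1+A_2$. For restricted encoders, the same holds with $A=\min\{A_1,A_2\}$.
\end{theo}
\begin{IEEEproof} See Appendices~\ref{AppRed}, \ref{AppTools}, and~\ref{AppHigh}. \end{IEEEproof}

\begin{remk}
The necessary condition (\ref{OutHigh}) has the same form as the sufficient condition (\ref{InSlack}). Thus, the whole trade-off offered by $\M_7$ is asymptotically optimal, unless the downlink slack is much larger than the uplink loss. We do not give explicit values of $c(M)$ and $p_0$.
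\end{remk}

\section{Comparison of the Inner and Outer Bounds}

We first consider general weights and both power constraints.

\begin{theo}\label{ThCap}
Assume $E\{1/S_k\}<\infty$ for $k=1,2$, and fix $\eta\in(0,1)$. Let either $P_t=P$, or $P_j=\kappa_jP$ with constants $\kappa_j>0$. Then the weighted sum capacity with restricted encoders is $R_\eta+o(1/P)$ as $P\to\infty$.
\end{theo}
\begin{IEEEproof} See Appendix~\ref{AppCap}. \end{IEEEproof}

For symmetric channels, the result is explicit, allows arbitrary encoders, and includes Rayleigh fading.

\begin{corol}\label{CorFad}
Let $(S_1,S_2)$ be exchangeable with $E\{|\ln S_1|\}<\infty$, and fix $P_1=P_2=P_r=P$. Let $\bar C=E\{C(PS_1)\}$, which is the cut-set bound on the sum rate. Then the sum capacity satisfies $C_{\rm sum}<\bar C$ for every $P>0$. As $P\to\infty$,
\begin{equation}
C_{\rm sum}=\bar C-\frac{\nu}{4P}+o\Big(\frac1P\Big),\qquad \nu=\int_0^{1/2}F^{-1}(u)\,du,
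\end{equation}
where $F^{-1}$ is the quantile function of $\Xi=1/S_1+1/S_2$.
\end{corol}

\begin{remk}
An asymptotically optimal relay listens in the half of the slots where $\Xi$ is smallest. For independent Rayleigh fading with unit mean gains, $\Pr\{2/\Xi>y\}=ye^{-y}K_1(y)$, where $K_0$ and $K_1$ denote the modified Bessel functions of the second kind \cite{HA}. Integration gives $\nu=2e^{-y}K_0(y)$ at the median $y\approx0.503$. The sum capacity is therefore about $0.278/P$ nats below the cut-set bound.
\end{remk}

The same proofs apply to the real full-duplex channel of \cite{NCL}, in which $Y_r=X_1+X_2+Z_r$ and $Y_k=X_r+Z_k$, all noises have unit variance, and every node has average power $P$.

\begin{corol}\label{CorFD}
For this channel with arbitrary encoders, the largest achievable common rate $R_1=R_2$ is strictly less than $\frac12\ln(1+P)$ for every $P>0$. As $P\to\infty$, it equals $\frac12\ln(\frac12+P)+o(1/P)$.
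\end{corol}
\begin{IEEEproof} Both corollaries are proved in Appendix~\ref{AppCor}. \end{IEEEproof}

\section{Conclusion}

We have shown that the cut-set bound of the Gaussian bidirectional relay channel is not tight at any SNR, with or without fading and feedback. At high SNR, the term that lattice codes lose is lost by every code, and adaptive mode selection with a computation mode achieves capacity up to $o(1/P)$ in the settings of Section~V. The exact capacity region at finite SNR remains open. So does the extension of Theorem~\ref{ThCap} to encoders that use feedback.

\appendices

\section{Proof of Theorem \ref{ThIn}}\label{AppIn}

We use the following case of \cite[Theorem 1]{ZG}. Consider the real channel $Y=\sqrt{p_1}X_1+\sqrt{p_2}X_2+Z$ with unit input powers and unit noise variance. For $b_1,b_2>0$, let $s^2$ be the linear minimum mean square error (MMSE) of $b_1X_1+b_2X_2$ given $Y$, for uncorrelated inputs. Then there are dithered nested lattice codes with any positive rates below $\frac12\ln(b_k^2/s^2)$ for which the receiver can decode the sum of the two lattice points. Each lattice point determines its message.

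Let $e_k$ be the linear estimation error of $X_k$, viewed as a vector in $L^2$. Direct calculation shows that the angle between $e_1$ and $e_2$ is $\pi-\Theta$, and that the component of $e_2$ orthogonal to $e_1$ has variance $1/(1+p_2)$. Choose $b_1,b_2$ such that $b_1e_1+b_2e_2$ has angle $\pi/2-\theta_2\Theta$ with $e_1$, and hence angle $\pi/2-\theta_1\Theta$ with $e_2$. Its component orthogonal to $e_1$ has variance $s^2\cos^2(\theta_2\Theta)=b_2^2/(1+p_2)$. The same holds with the users exchanged. Using both real dimensions, we obtain (\ref{M7}).

Now round all SNRs down and round the mode parameters, so that there are finitely many classes of slots. By dominated convergence, the rate loss is arbitrarily small. The users rotate their phases and lower their powers to produce the rounded SNRs exactly. In a long frame, each class occurs with nearly its expected frequency, and we use one code for each uplink class. A common random permutation of the code symbols equalizes their mean powers.

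The relay stores the list $\mathsf T$ of all messages and lattice sums decoded in a frame. Given either user's message, $\mathsf T$ is an injective function of the other message. In the downlink slots of the next frame, the relay sends a random Gaussian codeword indexed by $\mathsf T$, as in \cite{NCL}. User 2 only has to test the codewords consistent with $W_2$, one for each value of $W_1$. It therefore decodes reliably if $R_1<\bar C_{r2}$. The same argument applies to user 1, which proves (\ref{Inner}).

Since policies may be randomized, the attainable averages of rates and power form a convex set, and Slater's condition holds. Lagrange duality, with multipliers $\lambda_k$ for the uplink constraints, $\mu_k$ for the downlink constraints, and $\gamma$ for the power constraint, gives (\ref{Dual}).

\section{Proof of Theorems \ref{ThAll} and \ref{ThHigh}}\label{AppRed}

In this appendix, we reduce both theorems to two inequalities for real channels. From now on, $i$ indexes real uplink symbols, and $D(X|U\|Q)$ denotes $E\{D(P_{X|U}\|Q)\}$. By convexity, further conditioning can only increase this quantity.

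\begin{defin}
A \emph{relay experiment} consists of independent discrete messages $W=(W_1,W_2)$, numbers $p_{k,i}\ge0$, square-integrable real inputs $X_{k,i}$, outputs $Y_i=X_{1,i}+X_{2,i}+Z_i$ for $1\le i\le n$, and signals $J=(J_0,\dots,J_n)$. We write $J^i=(J_0,\dots,J_i)$ and require the following.
\begin{enumerate}
\item $X_{k,i}$ is a function of $(W_k,J^{i-1})$.
\item $Z_i\sim\N(0,1)$ is independent of $(W,Z^{i-1},J^{i-1})$.
\item $J_i$ is a function of $Y^i$ and of fresh independent randomness.
\end{enumerate}
\end{defin}

For such an experiment, we define
\begin{gather*}
d_{k,i}=D\big(X_{k,i}+Z_i\,\big|\,W_{3-k},Y^{i-1},J^{i-1}\,\big\|\,\N(0,1+p_{k,i})\big),\qquad d_k=\sum_i d_{k,i},\\
a=I(Z;W,J),\qquad f_k=H(W_k|W_{3-k},J).
\end{gather*}

\begin{Prop}\label{PropAll}
For every $M\ge1$ there is $c>0$ such that every relay experiment satisfies
\[
d_1+d_2+a+f_1+f_2\ge c\,|\I|,\qquad \I=\{i:1/M\le p_{1,i},p_{2,i}\le M\}.
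\]
\end{Prop}

\begin{Prop}\label{PropHigh}
For every $\epsilon\in(0,1)$ there is $p_0$ such that every relay experiment satisfies
\[
\sqrt{d_1}+\sqrt{d_2}+\sqrt{\epsilon(a+f_1)}\ge(1-\epsilon)\sqrt g,\qquad g=\frac12\sum_{i\in\I}\Big(\frac1{p_{1,i}}+\frac1{p_{2,i}}\Big),
\]
where $\I=\{i:p_{1,i},p_{2,i}\ge p_0\}$.
\end{Prop}

Consider a sequence of reliable codes with $N$ complex symbols. A uniformly chosen slot defines a policy. Under the fixed constraint, we replace $P_j(i)$ by its upper bound $P_j$. Let $\omega$ comprise the CSI and the common randomness, into which we move any private randomness.

Given $\omega$, each code is a relay experiment. We split every uplink symbol into two real symbols, scale them by $\sqrt2$, and absorb $h_k$ into $X_k$. We let $p_{k,i}$ be the SNR $P_kS_k$ of the slot. The signal $J_i$ consists of everything that the users receive between uplink symbols $i$ and $i+1$. Let $\mathsf Y_k$ and $\mathsf Z_k$ be the complete received signal and noise of user $k$.

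The chain rule gives
\[
d_1=\sum_i\Big[\frac12C(p_{1,i})+\frac{E\{X_{1,i}^2\}-p_{1,i}}{2(1+p_{1,i})}\Big]-I(W_1;Y,J|W_2).
\]
The sum of the second terms in the brackets has non-positive mean over $\omega$. Furthermore, $I(W_1;Y,J|W_2)\ge I(W_1;\mathsf Y_2|W_2)$, and by Fano's inequality the latter has mean at least $NR_1-o(N)$. The same holds for user 2. Next,
\[
a=h(J|W)-h(J|W,Z)\le\sum_{k=1}^2\big[h(\mathsf Y_k|W)-h(\mathsf Z_k)\big].
\]
Here $h(\mathsf Y_2|W)-h(\mathsf Z_2)=h(\mathsf Y_2|W_2)-h(\mathsf Z_2)-I(W_1;\mathsf Y_2|W_2)$ is non-negative and has mean at most $NA_1+o(N)$, and similarly for $\mathsf Y_1$. Therefore, all slacks are at least $-o(1)$, and
\begin{equation}\label{Red}
E_\omega\{d_k\}\le N\Delta_k+o(N),\quad E_\omega\{a\}\le N(A_1+A_2)+o(N),\quad E_\omega\{f_k\}=o(N).
\end{equation}

We now average the two propositions over $\omega$. For Proposition~\ref{PropHigh}, we use $E_\omega\{g\}=N\G$ and the concavity of $(\sqrt x+\sqrt y+\sqrt z)^2$. This gives (\ref{OutAll}) and (\ref{OutHigh}) with the slacks increased by $o(1)$. For an interior rate pair, we apply this to codes with slightly larger rates, which absorbs the $o(1)$ terms.

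For restricted encoders, we may let $J$ consist of $\mathsf Y_2$ alone. The bounds on $d_1$, $d_2$, and $f_1$ remain valid, the one on $d_2$ by data processing, and now $E_\omega\{a\}\le NA_1+o(N)$. If $A_2<A_1$, we exchange the users. It remains to prove the two propositions.

\section{Auxiliary Lemmas}\label{AppTools}

We fix a relay experiment with $a<\infty$ and an index set $\I$. Let $X_+=X_1+X_2$ and $U=(J,Y_{\I^c})$. The symbols $G$ and $G'$ denote fresh standard Gaussian vectors. We call Gaussian noise on $\I$ \emph{clean} if it is independent across $i$ and independent of $(W,U)$.

\subsection{Standard Facts}

Since $(W,U)$ and $(W,J,Z_{\I^c})$ determine each other, $I(Z_\I;W,U)\le a$. Talagrand's inequality \cite{Tal} states that any law $P$ can be coupled with $\N(0,\mathrm I)$ at mean squared distance at most $2D(P\|\N(0,\mathrm I))$. Applying it conditionally on $(W,U)$, we obtain clean standard noise $\tilde Z$ with
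\begin{equation}\label{Couple}
E\{\|Z_\I-\tilde Z\|^2\}\le2a.
\end{equation}
By the maximum entropy property of Gaussian laws, a law $P$ with mean $\bar x$ satisfies
\begin{equation}\label{Mean}
D(P\|\N(0,v\mathrm I))\ge\|\bar x\|^2/(2v).
\end{equation}
In one dimension, this divergence is also at least $\frac12(x-1-\ln x)$, where $xv$ is the second moment of $P$.

Let $V=B+\sqrt tG$ with $G$ independent of $(B,U)$, and let $p$ be the conditional density of $V$ given $U$. The score is $\rho=\nabla\ln p(V|U)=-E\{G|V,U\}/\sqrt t$, so $E\{\rho_i^2\}\le1/t$. The Hessian of $-\ln p$ is at most $\mathrm I/t$. Since $h(V-e|U)\le E\{-\ln p(V-e|U)\}$, every square-integrable random vector $e$ satisfies
\begin{equation}\label{Semi}
h(V-e|U)\le h(V|U)+E\{\langle\rho,e\rangle\}+E\{\|e\|^2\}/(2t).
\end{equation}
De Bruijn's identity and the monotonicity of Fisher information \cite{Stam} give, for $\tau_i\ge0$,
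\begin{equation}\label{DB}
h\big(V+\diag(\tau)^{1/2}G'\,\big|\,U\big)-h(V|U)\le\frac12\sum_i\tau_iE\{\rho_i^2\}.
\end{equation}

\subsection{Causal Entropies and Divergences}

Let $O=(O_1,\dots,O_n)$ be any sequence of random vectors, with centered Gaussian reference laws $Q_i$. We let $\CE(O)$ be the sum over $i$ of the cross-entropies of $O_i$ relative to $Q_i$, and we define
\[
\hv(O)=\sum_ih(O_i|O^{i-1},J^{i-1}),\qquad \Dv(O)=\CE(O)-\hv(O)=\sum_iD(O_i|O^{i-1},J^{i-1}\|Q_i)\ge0.
\]
The quantities $\hv(O|W_k)$ and $\Dv(O|W_k)$ are obtained by appending $W_k$ to $J_0$. The chain rule gives
\begin{gather}
\hv(O)=h(O|J)+\sum_iI(O^i;J_i|J^{i-1}),\label{Chain}\\
\hv(O)-\hv(O|W_k)\le I(W_k;O,J).\label{Dir}
\end{gather}
Equality holds in (\ref{Dir}) if $J_i$ is conditionally independent of $W_k$ given $(O^i,J^{i-1})$ for all $i$. This is the case for $O=Y$.

The \emph{nominal} reference of a linear observation is the law that it would have for independent inputs $\N(0,p_{k,i})$. The \emph{matched} reference has the same second moments as $O_i$, and it minimizes $\CE(O)$. A sequence that we describe only on $\I$ is understood to equal $Y_i$ for $i\notin\I$.

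\begin{lem}\label{LemShift}
Let $\Sigma_i$ be positive semidefinite, and let $O_i'-O_i$ lie in the range of $\Sigma_i$. Give $\tilde O_i=O'_i+\Sigma_i^{1/2}G_i$ the reference $Q_i*\N(0,\Sigma_i)$. Then
\[
\Dv(\tilde O)\le\Dv(O)+\frac12\sum_iE\{\|\Sigma_i^{-1/2}(O_i'-O_i)\|^2\}.
\]
\end{lem}
\begin{IEEEproof}
Give $B_i=\tilde O_i-O_i$ the reference $\N(0,\Sigma_i)$, and give $(O_i,B_i)$ the product reference. Convexity and data processing in each term yield $\Dv(\tilde O)\le\Dv(O,B)$. Adding $B$ can only increase the sum in (\ref{Chain}). Hence
\[
\Dv(O,B)\le\Dv(O)+D\Big(B\,\Big|\,O,J\,\Big\|\prod_i\N(0,\Sigma_i)\Big).
\]
Conditioning the last term also on $O'$ turns it into the divergence between two Gaussian laws with equal covariances, which is the stated sum.
\end{IEEEproof}

In particular, adding independent Gaussian noise cannot increase $\Dv$.

\begin{lem}\label{LemTri}
Let $\xi_1,\xi_2$ be square-integrable scalars, let $\zeta\sim\N(0,s)$ be independent of $(\xi_1,\xi_2,T)$, and let $p_1,p_2\ge0$. Then
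\[
D(\xi_1+\xi_2+\zeta|T\|\N(0,p_1+p_2+s))\le2\sum_{k=1}^2D(\xi_k+\zeta|\xi_{3-k},T\|\N(0,p_k+s)).
\]
\end{lem}
\begin{IEEEproof}
For $t\ge s$, let $V=\xi_1+\xi_2+\sqrt tG$ and $\rho=-E\{G|V,T\}/\sqrt t$. The scores relative to the references at noise level $t$ are
\[
r=\rho+\frac{V}{p_1+p_2+t},\qquad r_k=-\frac{E\{G|V,\xi_{3-k},T\}}{\sqrt t}+\frac{\xi_k+\sqrt tG}{p_k+t}.
\]
The tower property gives
\[
E\{(p_1+t)r_1+(p_2+t)r_2\,|\,V,T\}=(p_1+p_2+2t)\rho+V-t\rho=(p_1+p_2+t)r.
\]
Hence $E\{r^2\}\le2E\{r_1^2\}+2E\{r_2^2\}$. The three divergences tend to zero as the noise level grows. By de Bruijn's identity, they equal $\frac12\int_s^\infty E\{r^2\}dt$ and $\frac12\int_s^\infty E\{r_k^2\}dt$, respectively.
\end{IEEEproof}

\begin{lem}\label{LemClean}
For $u>1$, let $N_k^{[u]}$ equal $X_k$ plus clean noise of variance $u$ on $\I$, and let it equal $X_k+Z$ off $\I$. With nominal references, $\Dv(N_k^{[u]}|W_{3-k})\le d_k+a/(u-1)$.
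\end{lem}
\begin{IEEEproof}
We have $d_k=\Dv(X_k+Z|W_{3-k})$. Apply Lemma~\ref{LemShift} with $O=X_k+Z$ and with $O'=X_k+\tilde Z$ and $\Sigma_i=u-1$ on $\I$, and use (\ref{Couple}).
\end{IEEEproof}

\begin{lem}\label{LemMom}
Fix $M$ and let $p_{1,i},p_{2,i}\ge1/M$. As $d_{1,i}+d_{2,i}\to0$, we have, uniformly,
\[
E\{X_{k,i}^2\}=(1+o(1))p_{k,i},\qquad E\{X_{1,i}X_{2,i}\}=o(\sqrt{p_{1,i}p_{2,i}}).
\]
\end{lem}
\begin{IEEEproof}
The bound after (\ref{Mean}) gives $(1+E\{X_{k,i}^2\})/(1+p_{k,i})\to1$. By (\ref{Mean}), the conditional mean of $X_{1,i}$ given $(W_2,Y^{i-1},J^{i-1})$ has second moment at most $2(1+p_{1,i})d_{1,i}$. Since $X_{2,i}$ is a function of this conditioning, the Cauchy--Schwarz inequality gives the second claim.
\end{IEEEproof}

\section{Proof of Proposition \ref{PropAll}}\label{AppAll}

Suppose that the claim fails for some $M$. Then there is a sequence of experiments with $d_1+d_2+a+f_1+f_2=o(|\I|)$. After deleting $o(|\I|)$ indices from $\I$, we may assume that the conclusion of Lemma~\ref{LemMom} holds uniformly on $\I$. Choose $t\to0$ along the sequence such that $a/t=o(|\I|)$. Fix $x\in(0,\frac12]$ and define on $\I$
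\[
V=Y+\sqrt tG,\quad \tilde Y=X_++\tilde Z+\sqrt tG,\quad O^{(1)}=\tilde Y-xX_2,\quad O^{(2)}=\tilde Y-xX_1.
\]
We use nominal references and bound $\delta_k=I(W_k;O^{(k)},J)-I(W_k;Y,J)$ in two ways.

\subsection{Lower Bound}

Apply Lemma~\ref{LemTri} to each term of $\Dv(O^{(1)})$, with $T$ equal to the past. Then condition the two resulting terms on $W_2$ and $W_1$, respectively. With $u=(1+t)/(1-x)^2$, Lemma~\ref{LemClean} gives
\[
\Dv(O^{(1)})\le2\Dv(N_1^{[1+t]}|W_2)+2\Dv(N_2^{[u]}|W_1)\le2(d_1+d_2+2a/t)=o(|\I|).
\]
By (\ref{Dir}),
\[
\delta_1\ge\hv(O^{(1)})-\hv(O^{(1)}|W_1)-\hv(Y)+\hv(Y|W_1).
\]
We write each of the four terms as a cross-entropy minus a divergence, subtracting the known $X_1$ when $W_1$ is given. The first divergence is $o(|\I|)$, the last one is $d_2$, and the other two enter with a positive sign. The cross-entropies cancel off $\I$. On $\I$, they equal the nominal Gaussian entropies up to $o(1)$ per index. Thus
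\[
\delta_1\ge\frac12\sum_{i\in\I}\Big[C\Big(\frac{p_{1,i}}{1+(1-x)^2p_{2,i}}\Big)-C\Big(\frac{p_{1,i}}{1+p_{2,i}}\Big)\Big]-o(|\I|)\ge(c_Mx-o(1))|\I|,
\]
where $c_M=1/(2M^2(1+M)(1+2M))$, by differentiating in $x$. The same bound holds for $\delta_2$.

\subsection{Upper Bound}

In this subsection, all vectors are restricted to $\I$. Let $h_t=\frac{|\I|}2\ln(2\pi e(1+t))$. We have $\delta_k=I(W_k;O^{(k)}|U)-I(W_k;Y|U)$, where
\begin{align*}
I(W_k;O^{(k)}|U)&\le I(W;O^{(k)}|U)=h(O^{(k)}|U)-h_t,\\
I(W_k;Y|U)&\ge I(W;Y|U)-f_{3-k}\ge I(W;V|U)-f_{3-k}\ge h(V|U)-h_t-f_{3-k}.
\end{align*}
Applying (\ref{Semi}) with $e=Z-\tilde Z$ and using (\ref{Couple}), we obtain
\[
h(\tilde Y|U)\le h(V|U)+\sqrt{2a|\I|/t}+a/t=h(V|U)+o(|\I|).
\]
Hence $\delta_k\le h(O^{(k)}|U)-h(\tilde Y|U)+o(|\I|)$.

Let $\rho$ be the score of $\tilde Y$ given $U$. The noise $\tilde N=\tilde Y-X_+$ is clean with variance $1+t$. Applying (\ref{Semi}) to $\tilde Y$ with $e=xX_2$ and with $e=xX_1$ gives
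\[
\delta_1+\delta_2\le xE\{\langle\rho,X_+\rangle\}+(Mx^2+o(1))|\I|.
\]
Now $(1+t)\rho=-E\{\tilde N|\tilde Y,U\}$ and $E\{\langle\tilde N,X_+\rangle\}=0$. The estimation errors of $\tilde N$ and $X_+$ given $(\tilde Y,U)$ are negatives of each other. Therefore,
\[
(1+t)E\{\langle\rho,X_+\rangle\}=-E\{\|X_+-E\{X_+|\tilde Y,U\}\|^2\}\le0.
\]
The two bounds give $2c_Mx\le Mx^2$, which is false for small $x$. This proves Proposition~\ref{PropAll}.

\section{Proof of Proposition \ref{PropHigh}}\label{AppHigh}

Suppose that the claim fails for some $\epsilon$, along a sequence of experiments with $p_0\to\infty$. Then $d_1,d_2\le g$ and $a+f_1\le g/\epsilon$. Along a subsequence, $d_k/g\to x_k$ with $\sqrt{x_1}+\sqrt{x_2}<1$. Below, the constants in $O(\cdot)$ depend only on $\epsilon$, and $o(\cdot)$ refers to $p_0\to\infty$ with all other parameters fixed.

Let $\sigma_i=p_{1,i}p_{2,i}/(p_{1,i}+p_{2,i})$. Then $g=\sum_\I1/(2\sigma_i)$ and $p_0/2\le\sigma_i\le p_{k,i}$ on $\I$. At most $2g\sqrt{p_0}$ indices have $d_{1,i}+d_{2,i}>p_0^{-1/2}$, and each contributes at most $1/p_0$ to $g$. We delete them from $\I$, which changes the sum by $o(g)$. The conclusion of Lemma~\ref{LemMom} then holds uniformly on $\I$.

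The proof has two parts. We first show that the relay must be able to remove almost all of its noise. We then show that this ability gives an auxiliary receiver more information than the small values of $d_1$ and $d_2$ allow.

\subsection{The Effect of Additional Noise}

For $u_i\ge0$, let $Y^{[u]}_i=Y_i+\sqrt{u_i}G_i$ on $\I$. Let $Y'$ be either absent or equal to $X_1$ plus fresh Gaussian noise on $\I$. We claim that
\begin{equation}\label{DPI}
\hv(Y^{[u]},Y')-\hv(Y,Y')+I(W_1;Y|Y^{[u]},Y',J)\le d_2+\sum_\I\frac{u_i}{2(1+p_{2,i})}.
\end{equation}
Indeed, (\ref{Dir}) holds for $(Y^{[u]},Y')$, and it holds with equality for $(Y,Y')$. Hence the left side of (\ref{DPI}) is at most $\hv(Y^{[u]},Y'|W_1)-\hv(Y,Y'|W_1)$. Given $(W_1,J^{i-1})$, the input $X_1^i$ is known and $Y'-X_1$ is independent noise. The difference therefore equals $\hv(Y^{[u]}-X_1|W_1)-\hv(Y-X_1|W_1)$. Use the references $\N(0,1+p_{2,i})$ for both terms. The cross-entropies differ by the sum in (\ref{DPI}), the first divergence is non-negative, and the second is $d_2$. This proves (\ref{DPI}).

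\subsection{The Relay Can Estimate Its Noise}

Let $\hat Z=E\{Z|Y,J\}$ and $m_i=E\{(Z_i-\hat Z_i)^2\}$. We show that
\begin{equation}\label{Denoise}
\sum_\I m_i/\sigma_i=o(g).
\end{equation}
Let $\tau_i=\sqrt{p_0}/\sigma_i$. For large $p_0$, we have $\tau_i\le1$ and $\sum_\I\tau_i^2\le4g$. Put $u_i=1+\tau_i$, $V=Y_\I+G$, and $V'=Y^{[u]}_\I=V+\diag(\tau)^{1/2}G'$. Conditioning on the added noise shows that $\hv(Y^{[u]})\ge\hv(Y)$. Thus (\ref{DPI}), with the users exchanged and $Y'$ absent, gives
\[
I(W;V|U)-I(W;V'|U)\le I(W;Y|Y^{[u]},J)\le f_1+I(W_2;Y|Y^{[u]},J)=O(g).
\]
Given $(W,U)$, the inputs are known. Since $I(Z_\I;W,U)\le a$, we have
\[
h(V'|W,U)-h(V|W,U)\ge\frac12\sum_\I\ln(1+\tau_i/2)-a.
\]
Consequently, $h(V'|U)-h(V|U)\ge\sum_\I\tau_i/4-O(g)$. Let $\rho=-E\{G|V,U\}$ and $\phi_i=E\{\rho_i^2\}\le1$. Comparing with (\ref{DB}) yields
\begin{equation}\label{Fish}
\sum_\I\tau_i\big(\tfrac12-\phi_i\big)\le O(g).
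\end{equation}

Next, $Z_\I-G\sim\N(0,2\mathrm I)$ is independent of $Z_\I+G$. Hence
\[
I(Z_\I-G;V,U)\le I(Z_\I-G;W,U|Z_\I+G)\le a.
\]
By (\ref{Mean}), the $L^2$ norms $s_i$ of $E\{Z_i-G_i|V,U\}$ satisfy $\sum_\I s_i^2\le4a$. The estimate $-G_i-2\rho_i$ of $Z_i$ is a function of $(Y,J,G)$, and $G$ is independent of $(Z,Y,J)$. Using $E\{G_i\rho_i\}=-\phi_i$, we obtain
\[
m_i\le E\{(Z_i+G_i+2\rho_i)^2\}=2-4\phi_i+4E\{(Z_i-G_i)\rho_i\}\le2-4\phi_i+4s_i.
\]
Now (\ref{Fish}) and the Cauchy--Schwarz inequality give $\sum_\I\tau_im_i=O(g)$, which proves (\ref{Denoise}).

\subsection{Choice of the Auxiliary Receivers}

From here on, references are matched unless stated otherwise. Fix an integer $L\ge3$, let $\delta=L^{-4}$, and take $p_0$ so large that $\delta\sigma_i\ge4$. For $j\ge1$, let $\Phi_k(j)$ be the value of $\Dv$ for the sequence that equals $(X_+,X_k)$ plus clean noise of covariance $j\,\diag(2L,\delta\sigma_i)$ on $\I$. By Lemma~\ref{LemShift}, $\Phi_k(j)$ is non-increasing in $j$.

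Let $O^\sharp=(N_1^{[2]},N_2^{[2]})$ on $\I$, with independent clean noises. An invertible linear map sends $O^\sharp_i$ to $(X_{+,i},X_{k,i})$ plus noise of covariance $\left(\begin{smallmatrix}4&2\\2&2\end{smallmatrix}\right)\preceq\diag(6,4)$. Hence $\Phi_k(1)\le\Dv(O^\sharp)$, and passing to nominal references can only increase the right side.

For $i\in\I$, we split the $i$-th term of $\Dv(O^\sharp)$ into its two components by the chain rule. For $i\notin\I$, we split it by Lemma~\ref{LemTri}. We then condition the part of user $k$ on $W_{3-k}$. Given $(W_{3-k},J^{i-1})$, the component of the other user is merely independent noise. Lemma~\ref{LemClean} therefore gives
\[
\Phi_k(1)\le2\Dv(N_1^{[2]}|W_2)+2\Dv(N_2^{[2]}|W_1)\le2(d_1+d_2+2a)=O(g).
\]
Thus, there is $j\in\{1,\dots,L\}$ with
\begin{equation}\label{Pig}
\Phi_k(j)-\Phi_k(j+1)=O(g/L)\quad\text{for both }k=1,2.
\end{equation}
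We fix this $j$ and put $T_i=j\delta\sigma_i$. The auxiliary receiver for user 1 observes $Y'_i=X_{1,i}+\sqrt{T_i}G'_i$ on $\I$.

\subsection{Upper Bound on $\Dv(Y,Y')$}

Let $u_i=u=2Lj+L-1\le3L^2$. Apply Lemma~\ref{LemShift} on $\I$ with
\[
O=(X_++\tilde Z+\sqrt{u-L}\,G,\ Y'),\qquad O'=(Y+\sqrt{u-L}\,G,\ Y'),\qquad \Sigma_i=\diag(L,0).
\]
This gives $\Dv(Y^{[u]},Y')\le\Phi_1(j)+a/L$.

Furthermore, $\CE(Y^{[u]},Y')-\CE(Y,Y')=\frac12\sum_\I\ln(1+u/w_i)$, where $w_i$ is the linear MMSE of $Y_i$ given $Y'_i$. We have $w_i\le E\{(Y_i-Y_i')^2\}\le(1+L\delta+o(1))p_{2,i}$. Hence (\ref{DPI}) gives
\[
\Dv(Y,Y')-\Dv(Y^{[u]},Y')\le d_2+\sum_\I\frac{u(L\delta+o(1))}{2p_{2,i}}\le d_2+\Big(\frac3L+o(1)\Big)g.
\]
Together, these bounds yield
\begin{equation}\label{Up}
\Dv(Y,Y')\le\Phi_1(j)+d_2+O(g/L)+o(g).
\end{equation}

\subsection{Lower Bound on $\Dv(Y,Y')$}

Fix $\theta_1,\theta_2\ge0$ with $\theta_1+\theta_2=1$, and let $Y''=Y'+\theta_1\hat Z$ on $\I$. We give $(Y_i,Y''_i)$ the reference that is matched to $(Y_i,Y'_i+\theta_1Z_i)$.

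Since $\hat Z$ is a function of $(Y,J)$, we have $h(Y,Y''|J)=h(Y,Y'|J)$. In the sum in (\ref{Chain}), adding $Y'$ to $Y$ changes nothing, because $J_i$ is generated from $Y^i$. Adding $Y''$ can only increase that sum. Therefore $\hv(Y,Y'')\ge\hv(Y,Y')$, and
\begin{equation}\label{Gain}
\Dv(Y,Y')\ge\Dv(Y,Y'')+\sum_\I\beta_{1,i},
\end{equation}
where $\beta_{1,i}$ is the $i$-th term of $\CE(Y,Y')-\CE(Y,Y'')$.

Apply Lemma~\ref{LemShift} on $\I$ with
\[
O=(Y,Y''),\qquad O'=(X_++\tilde Z,\ Y'+\theta_1\tilde Z),\qquad \Sigma_i=\diag(2Lj,\ \delta\sigma_i/2).
\]
The output $\tilde O$ equals $(X_+,X_1)$ plus clean noise, and its reference is the matched one. The noise covariance is at most
\[
\diag(2+2Lj,\ 2+T_i+\delta\sigma_i/2)\preceq(j+1)\diag(2L,\delta\sigma_i).
\]
Hence $\Dv(\tilde O)\ge\Phi_1(j+1)$. By (\ref{Couple}) and (\ref{Denoise}), the additional term in Lemma~\ref{LemShift} is at most
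\[
\frac a{2L}+\sum_\I\frac{2m_i+2E\{(Z_i-\tilde Z_i)^2\}}{\delta\sigma_i}=O(g/L)+o(g).
\]
So $\Dv(Y,Y'')\ge\Phi_1(j+1)-O(g/L)-o(g)$. We combine this with (\ref{Pig})--(\ref{Gain}), and we repeat the last two subsections with the users exchanged. This yields
\begin{equation}\label{Main}
\sum_\I\beta_{k,i}\le d_{3-k}+O(g/L)+o(g),\qquad k=1,2.
\end{equation}

\subsection{Evaluation}

We fix $i\in\I$ and omit it. Let $K$ be the second-moment matrix of $(X_1,X_2)$, let $y=E\{Y^2\}$, and let $\alpha_k=E\{X_kY\}/y$. Then $\alpha_1+\alpha_2=1-1/y$. The linear MMSEs of $X_k+\sqrt TG'$ and of $X_k+\sqrt TG'+\theta_kZ$ given $Y$ are
\[
v_k=\frac{\det K+K_{kk}}{y}+T,\qquad v_k'=v_k-2\theta_k\alpha_k+\theta_k^2(1-1/y).
\]
Let $e=Z-\hat Z$ and $\chi_k=E\{eX_k\}$. We have $E\{eY\}=0$ and $E\{eZ\}=m\le1$. Hence $\chi_1+\chi_2=-m$ and $|\chi_k|\le\sqrt{v_k}$.

Replacing $Z$ by $\hat Z=Z-e$ changes the second moment of the linear residual from $v_k'$ to $v'_k-2\theta_k\chi_k-\theta_k^2m$. Therefore,
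\[
\beta_k=\frac12\ln\frac{v_k}{v_k'}+\frac{2\theta_k\chi_k+\theta_k^2m}{2v'_k}.
\]
By Lemma~\ref{LemMom}, $\alpha_k=O(1)$ and $v_1=(1+j\delta+o(1))\sigma$, and each of $v_2,v_1',v_2'$ equals $v_1+O(1)$. Thus
\[
\beta_k=\frac{2\theta_k(\alpha_k+\chi_k)-\theta_k^2(1-m)}{2v_1}+o\Big(\frac1\sigma\Big),\qquad
\theta_2\beta_1+\theta_1\beta_2=\frac{\theta_1\theta_2(1-m)}{2v_1}+o\Big(\frac1\sigma\Big).
\]
We sum over $\I$, use (\ref{Denoise}) and (\ref{Main}), and divide by $g$. Letting $p_0\to\infty$ and then $L\to\infty$, we obtain
\[
\theta_1x_1+\theta_2x_2\ge\theta_1\theta_2\qquad\text{whenever }\theta_1,\theta_2\ge0,\ \theta_1+\theta_2=1.
\]
We may increase $x_1$ and $x_2$ slightly so that both are positive and $\sqrt{x_1}+\sqrt{x_2}<1$ still holds. The choice $\theta_1=\sqrt{x_2}/(\sqrt{x_1}+\sqrt{x_2})$ then gives $\sqrt{x_1}+\sqrt{x_2}\ge1$. This contradiction proves Proposition~\ref{PropHigh}.

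\section{Proof of Theorem \ref{ThCap}}\label{AppCap}

By Theorem~\ref{ThIn}, only the upper bound needs proof. Let $\lambda_k$ and $\gamma$ attain the minimum in (\ref{Dual}). Put $\mu=\mu_1+\mu_2$ and $\lambda=(1/\lambda_1+1/\lambda_2)^{-1}\le1/4$, with $\lambda=0$ if some $\lambda_k$ vanishes.

\subsection{Size of the Weights}

Since $C(xS)\le C(x)+C(S)$, Jensen's inequality gives $\bar C_{kr}+\bar C_{r,3-k}\le\ln P+O(1)$ for every policy. Hence $R_k\le\frac12\ln P+O(1)$. Using $\M_7$ in a random half of the slots then shows that $R_\eta=\frac12\ln P+O(1)$.

Evaluating $\Lambda_7$ at the fixed powers, or at $P_1=P_2=P/2$, gives $R_\eta\ge(\lambda_1+\lambda_2)\ln P-O(1)$. Thus $\mu\ge1/4$ for large $P$.

Under the joint constraint, $\gamma>0$, since otherwise (\ref{Dual}) is infinite. Bounding the maximum in (\ref{Dual}) from below by $(\Lambda_6+\Lambda_7)/2$, with all powers equal to $P/4$, gives $\gamma=O(1/P)$.

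We also need $\lambda_k/\gamma\to\infty$. Take a policy and rates satisfying (\ref{Inner}) whose weighted sum rate is within $\min\{\gamma,1\}$ of $R_\eta$. Then $R_k\ge\frac12\ln P-O(1)$ for both users. Since $\bar C_{kr}\le C(E\{qP_k\})+O(1)$, the mean power $E\{qP_k\}$ is at least of order $\sqrt P$. The mean metric of this policy is within $\gamma$ of $E\{\max\{\Lambda_3,\Lambda_6,\Lambda_7\}\}$. Silencing user $k$ in an uplink slot, and giving the other user its single-user rate, raises the metric by at least $\gamma P_k-\lambda_kC(p_k)$. Hence $\gamma E\{qP_k\}\le\lambda_k\bar C_{kr}+\gamma$. As $\bar C_{kr}=O(\ln P)$, we get $\lambda_k/\gamma\to\infty$.

Define $w_k=\lambda_kS_k/\gamma$ under the joint constraint and $w_k=1+\kappa_kPS_k$ under the fixed constraint. In both cases, uniformly in $S_k$,
\begin{equation}\label{wk}
\lambda/w_k=O(1/(PS_k)),\qquad w_k/S_k\to\infty.
\end{equation}

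\subsection{Comparison of the Metrics}

Fix $\epsilon<1/3$, and take $p_0\ge11$ as in Theorem~\ref{ThHigh}. By (\ref{OutHigh}) and the Cauchy--Schwarz inequality,
\[
\sum_{k=1}^2(\lambda_k\Delta_k+\mu_kA_k)\ge\frac{(1-\epsilon)^2\G}{1/\lambda+\epsilon/\mu}\ge(1-3\epsilon)\lambda\G.
\]
The resulting lower bound is trivial if $\lambda=0$. The weighted sum capacity is therefore at most $\gamma P_t+E\{\max\{\Lambda_{\rm out},\Lambda_6\}\}$, where
\[
\Lambda_{\rm out}=\sup\Big\{\sum_{k=1}^2[\lambda_kC(p_k)-\gamma P_k]-(1-3\epsilon)\lambda\Big(\frac1{p_1}+\frac1{p_2}\Big)\mathbf 1\{p_1,p_2\ge p_0\}\Big\}.
\]
We may restrict the supremum to $1+p_k\ge w_k/2$. This is automatic under the fixed constraint. Under the joint constraint, raising $1+p_k$ from below $w_k/2$ to $w_k$ increases the sum by at least $\lambda_k(\ln2-\frac12)$. The penalty term never exceeds $2\lambda/p_0$, which is smaller.

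If $p_1,p_2\ge p_0$, we use $\M_7$ with $\theta_k=\lambda/\lambda_k$. By (\ref{M7b}), its weighted loss relative to $\sum_k\lambda_kC(p_k)$ is at most $\lambda(1/p_1+1/p_2)$, and here $1/p_k\le4/w_k$. Otherwise, some $w_k$ is at most $2(1+p_0)$, and we use the better corner point of $\M_3$. Its weighted loss is at most $\min\{\lambda_1,\lambda_2\}C(p_0)\le2\lambda C(p_0)$. Thus
\[
\Lambda_{\rm out}-\max\{\Lambda_3,\Lambda_7\}\le\sum_{k=1}^2\frac{\lambda}{w_k}\Big[12\epsilon+4(1+p_0)C(p_0)\mathbf 1\{w_k\le2(1+p_0)\}\Big].
\]
By (\ref{wk}) and dominated convergence, the mean of the right side is $O(\epsilon/P)+o(1/P)$. Since $\epsilon$ is arbitrary, the theorem follows.

\section{Proof of Corollaries \ref{CorFad} and \ref{CorFD}}\label{AppCor}

\subsection{Symmetric Fading}

For every policy,
\begin{equation}\label{SumSlack}
\Delta_1+\Delta_2+A_1+A_2=2(\bar C-R_1-R_2),\qquad R_1+R_2\le E\{q(C(PS_1)+C(PS_2))\},
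\end{equation}
where the inequality assumes non-negative slacks. Suppose that $R_1+R_2\to\bar C$ for a fixed $P$. By (\ref{SumSlack}), the slacks vanish while $\Pr\{q=1\}$ stays bounded away from zero. This contradicts (\ref{OutAll}) for large $M$. Hence $C_{\rm sum}<\bar C$.

Now let $P\to\infty$ and $R_1+R_2\ge\bar C-1$. The inequality in (\ref{SumSlack}) gives $\Pr\{q=1\}\ge\frac12-o(1)$. Since $\Pr\{p_1,p_2\ge p_0\}\to1$, it follows that $\G\ge(\nu-o(1))/P$. By (\ref{OutHigh}), (\ref{SumSlack}), and the Cauchy--Schwarz inequality,
\[
2(2+\epsilon)(\bar C-R_1-R_2)\ge(1-\epsilon)^2(\nu-o(1))/P.
\]
Letting $\epsilon\to0$ proves the upper bound.

For achievability, let the relay listen in the fraction $\tau$ of the slots with the smallest $\Xi$, breaking ties at random. Use $\M_7$ with $\theta_1=\theta_2=\frac12$. By exchangeability and (\ref{M7b}), both users achieve
\[
\min\Big\{\bar C_{1r}-\frac{E\{q\Xi\}}{4P},\ \bar C-\bar C_{1r}\Big\}.
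\]
For large $P$, continuity gives a value of $\tau$ that equalizes the two terms, and $\tau\to\frac12$. The sum rate is then $\bar C-E\{q\Xi\}/(4P)=\bar C-(\nu+o(1))/(4P)$.

\subsection{The Full-Duplex Channel}

A code of length $n$ is a relay experiment with $p_{k,i}=P$, in which $J_i$ is the pair of symbols that the users receive at time $i$. Let $\Delta=\frac12\ln(1+P)-R$ for an achievable common rate $R$. The argument that led to (\ref{Red}) gives $d_k\le n\Delta+o(n)$, $a\le2n\Delta+o(n)$, and $f_k=o(n)$.

Proposition~\ref{PropAll} with $M=\max\{P,1/P\}$ gives $4\Delta\ge c>0$. For $P\ge p_0$, Proposition~\ref{PropHigh} with $g=n/P$ gives $(2+\sqrt{2\epsilon})\sqrt\Delta\ge(1-\epsilon)/\sqrt P$. Hence $\Delta\ge(1-o(1))/(4P)$. The rate $\frac12\ln(\frac12+P)$ is achievable \cite{Wilson,NCL}, and it has $\Delta=1/(4P)+O(P^{-2})$. This proves Corollary~\ref{CorFD}.

\end{document}
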